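\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathrm m}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact bilinear commutators with singular kernels]{A compactness criterion for commutators of bilinear fractional integrals with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint compactness of commutators of bilinear fractional integrals and $CMO$ functions is characterized, in the interior of the range of boundedness, for kernels that have no smoothness and may be singular measures. Modulation symmetry is shown to be the only obstruction. In particular, a question of B\'enyi, Dami\'an, Moen and Torres on fractional versions of the bilinear Hilbert transform has a negative answer, although in dimensions two and higher arbitrarily small deformations of these operators have jointly compact commutators.
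\end{abstract}

\maketitle

\section{Introduction}

Commuting an operator with a multiplication can turn boundedness into compactness. The model result is due to Uchiyama \cite{U}: the commutator of a Calder\'on-Zygmund singular integral and a function $b$ is compact on $L^p$ when $b$ belongs to $CMO$, the closure of $C_c^\infty(\R^n)$ in $BMO$. This paper asks which property of the kernel produces the same gain for bilinear fractional integrals.

The commutators of a bilinear operator $T$ are
\begin{align*}
[T,b]_1(f,g)&=T(bf,g)-bT(f,g),\\
[T,b]_2(f,g)&=T(f,bg)-bT(f,g).
\end{align*}
A bilinear operator is \emph{(jointly) compact} if it maps the product of the unit balls to a precompact set. It is \emph{separately compact} if freezing either argument leaves a compact linear operator. B\'enyi and Torres \cite{BT} extended Uchiyama's theorem to bilinear Calder\'on-Zygmund operators. For the fractional integrals
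$$T_\al(f,g)(x)=\int_{\R^{2n}}K_\al(x,y,z)f(y)g(z)\,dydz,$$
B\'enyi, Dami\'an, Moen and Torres \cite[Theorem 2.1]{BDMT} proved the following.

\begin{theorema*}
Let $0<\al<2n$, $1<p,q<\infty$, $1\le r<\infty$ and $\frac1r=\frac1p+\frac1q-\frac\al n$. Suppose that $|K_\al(x,y,z)|\lesssim(|x-y|+|x-z|)^{\al-2n}$ and that $K_\al$ satisfies the corresponding Lipschitz estimate in each variable. If $b\in CMO$, then $[T_\al,b]_i:L^p\times L^q\to L^r$ is compact for $i=1,2$.
\end{theorema*}

They also considered the operator of Grafakos \cite{G} and Kenig and Stein \cite{KS},
$$BI_\al(f,g)(x)=\int_{\R^n}\frac{f(x-y)g(x+y)}{|y|^{n-\al}}\,dy,$$
whose kernel is a singular measure on $\R^{2n}$. Here they reached a weaker conclusion \cite[Theorem 3.2]{BDMT}, and asked whether it can be improved to joint compactness.

\begin{theoremb*}
Let $0<\al<n$, $1<p,q,r<\infty$, $\frac1p+\frac1q<1$ and $\frac1r=\frac1p+\frac1q-\frac\al n$. If $b\in CMO$, then $[BI_\al,b]_i:L^p\times L^q\to L^r$ is separately compact for $i=1,2$.
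\end{theoremb*}

Theorem A has since been developed in several directions. For the bilinear Riesz potential, Chaffee and Torres \cite{CT} showed that $b\in CMO$ is also necessary, and they added weights. Further weighted results were obtained by extrapolation by Hyt\"onen and Lappas \cite{HL} and by Cao, Olivo and Yabuta \cite{COY}, who also treat multilinear operators and homogeneous kernels. In all of these results the kernel is a function. Weighted bounds for $[BI_\al,b]_i$ are due to Hoang and Moen \cite{HM}, but we know of no earlier criterion for joint compactness when the kernel is a singular measure.

Our goal is to give such a criterion for a class $\{T_{\al,\sigma}\}$ that contains both $T_\al$ and $BI_\al$. The kernel is only required to be dominated by a homogeneous measure on $\R^{2n}$, with angular part $\sigma$. Theorem~\ref{main} says that, in the interior of the range of boundedness, a commutator with a $CMO$ symbol is compact \emph{if and only if} its kernel puts no mass on any of the hyperplanes
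$$\xi\cdot(x-y)+\eta\cdot(x-z)=0,\qquad \xi+\eta\ne0.$$
Thus the smoothness in Theorem A, the absolute continuity of the kernel and the restriction $r\ge1$ are all unnecessary. The main step is Theorem~\ref{rays}, a compactness theorem for averages, which we prove with tools from additive combinatorics. Theorem~\ref{symbols} completes the criterion by a converse on the symbol. Finally, Theorem~\ref{BI} answers the question of \cite{BDMT} and shows that Theorem B holds for all $b\in BMO$.

We write $e(s)=\exp(2\pi is)$, $Q_0=[0,1)^n$, $\av{f}_{u,Q}=(|Q|^{-1}\int_Q|f|^u)^{1/u}$ and $M_uf(x)=\sup_{Q\ni x}\av f_{u,Q}$. The mean of $b$ on $Q$ is $b_Q$, and $L_c^\infty$ is the space of bounded functions with compact support.

\section{Compactness for commutators of the class $\{T_{\al,\sigma}\}$}

Let $S$ be the unit sphere of $\R^n\times\R^n$, with points $\theta=(\theta_1,\theta_2)$, and let $\sigma$ be a finite positive Borel measure on $S$. We give $X=\R^n\times(0,\infty)\times S$ the measure $dx\,dt\,d\sigma$. For $\al>0$ and a bounded Borel function $k$ on $X$, define $T=T_{\al,\sigma}$ by
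\begin{equation}\label{operator}
T(f,g)(x)=\int_S\int_0^\infty k(x,t,\theta)f(x-t\theta_1)g(x-t\theta_2)\,t^{\al-1}\,dt\,d\sigma(\theta).
\end{equation}
The commutator $[T,b]_i$ has the extra factor $b(x-t\theta_i)-b(x)$. If $b\in L^1_{\rm loc}$ and $f,g\in L^\infty_c$, its integrand is integrable over $\{|x|\le R\}\subset X$ for each $R$, since $t$ stays bounded on its support.

The exponents available for $T$ depend on $\sigma$, through the average
$$A_\sigma(f,g)(x)=\int_S\int_1^2f(x-t\theta_1)g(x-t\theta_2)\,dt\,d\sigma(\theta).$$
We call a triple $1<p,q<\infty$, $0<r<\infty$ \emph{admissible} if there are $1\le p_0<p$, $1\le q_0<q$ and $r<r_0\le\infty$ such that
\begin{equation}\label{adm}
\|A_\sigma(f,g)\|_{L^{r_0}(Q_0)}\lesssim\|f\|_{L^{p_0}}\|g\|_{L^{q_0}}.
\end{equation}
Take $k=1$, with $\al$ determined by scaling, and consider the set of triples for which $T$ is bounded. Every interior point of this set is admissible, because $A_\sigma\lesssim T$ on nonnegative functions.

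A hyperplane $H=\{\theta:\xi\cdot\theta_1+\eta\cdot\theta_2=0\}$ will be called \emph{resonant} if $\xi+\eta\neq0$, that is, if $H$ does not contain the diagonal of $\R^n\times\R^n$. We call $\sigma$ \emph{nonresonant} if it vanishes on every resonant hyperplane.

\begin{theorem}\label{main}
Let $\al>0$, let $(p,q,r)$ be admissible with $\frac1r=\frac1p+\frac1q-\frac\al n$, let $b\in CMO$ and let $i\in\{1,2\}$. Then $[T,b]_i:L^p\times L^q\to L^r$ is compact if and only if, for every resonant hyperplane $H$,
\begin{equation}\label{criterion}
k(x,t,\theta)\big(b(x-t\theta_i)-b(x)\big)=0\quad\text{for a.e. }(x,t,\theta)\in X\text{ with }\theta\in H.
\end{equation}
In particular, if $\sigma$ is nonresonant, both commutators are compact for every bounded $k$ and every $b\in CMO$.
\end{theorem}

Surface measure is nonresonant and satisfies \eqref{adm} with $(p_0,q_0,r_0)=(1,1,\infty)$. The choice $k=t^{2n-\al}K_\al(x,x-t\theta_1,x-t\theta_2)$ therefore gives Theorem A under the size condition alone, and for $r<1$ as well. Singular examples appear in Section~\ref{secBI}.

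\begin{proof}
By symmetry we may take $i=1$. We use Theorem~\ref{rays}, whose proof is independent of this section.

\emph{Step 1: reduction to one cube.} For a dyadic cube $Q$ of side $\ell$, let $T_Q$ be the part of \eqref{operator} with $x\in Q$ and $\ell\le t<2\ell$, so that $T=\sum_QT_Q$. Rescaling \eqref{adm} gives
\begin{equation}\label{local}
\av{T_Q(f,g)}_{r_0,Q}\lesssim\ell^\al\av f_{p_0,5Q}\av g_{q_0,5Q}.
\end{equation}
For now assume only $b\in BMO$. Let $C_Q$ be the integral defining $[T_Q,b]_1(f,g)$, with absolute values inside. Fix $p_0<p_1<p$, $q_0<q_1<q$ and $r<r_1<r_0$. Put $\omega_Q=\av{b-b_{5Q}}_{u,5Q}$ with $u<\infty$ large; by the John-Nirenberg inequality, $\omega_Q\lesssim\|b\|_{BMO}$. Adding and subtracting $b_{5Q}$, we get from \eqref{local} (with $k=1$) and H\"older's inequality that
\begin{equation}\label{localC}
\av{C_Q}_{r_1,Q}\lesssim\lambda_Q:=\omega_Q\,\ell^\al\av f_{p_1,5Q}\av g_{q_1,5Q}.
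\end{equation}
Let $\rho=\min(1,r)$. For any family $\mathcal F$ of dyadic cubes,
$$\Big\|\sum_{Q\in\mathcal F}C_Q\Big\|_{L^r}\lesssim\Big\|\Big(\sum_{Q\in\mathcal F}\lambda_Q^\rho1_Q\Big)^{1/\rho}\Big\|_{L^r}.$$
For $r\le1$ this follows from $(\sum C_Q)^r\le\sum C_Q^r$. For $r>1$ it follows by duality, since $\int C_Q|h|\lesssim\lambda_Q\int_QM_{r_1'}h$ and $r_1'<r'$.

We sum over scales as in Hedberg \cite{He}. Let $\frac1s=\frac1p+\frac1q$, so that $s<r$, and set
$$\gamma_Q=\omega_Q|Q|^{1/s}\av f_{p_1,5Q}\av g_{q_1,5Q},\quad \gamma=\sup_{Q\in\mathcal F}\gamma_Q,\quad G=\|b\|_{BMO}M_{p_1}f\,M_{q_1}g.$$
For $x\in Q\in\mathcal F$ we have $\lambda_Q\lesssim\min(\ell^\al G(x),\ell^{-n/r}\gamma)$. Summing two geometric series gives $(\sum_{\mathcal F}\lambda_Q^\rho1_Q)^{1/\rho}\lesssim\gamma^{1-s/r}G^{s/r}$. Hence, by the maximal theorem,
\begin{equation}\label{tail}
\Big\|\sum_{Q\in\mathcal F}C_Q\Big\|_{L^r}\lesssim\Big(\sup_{Q\in\mathcal F}\gamma_Q\Big)^{1-s/r}\big(\|b\|_{BMO}\|f\|_{L^p}\|g\|_{L^q}\big)^{s/r}.
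\end{equation}
Since $\gamma_Q\lesssim\omega_Q\|f\|_{L^p}\|g\|_{L^q}$, the commutator is bounded for every $b\in BMO$.

If $b\in C_c^\infty$, then $\omega_Q\lesssim\min(\ell,\ell^{-n/u})$, and $\omega_Q=0$ unless $5Q$ meets the support of $b$. So for each $\delta>0$ only finitely many dyadic cubes have $\omega_Q>\delta$. By approximation the same is true for $b\in CMO$. Then \eqref{tail} shows that $[T,b]_1$ is a norm limit of finite sums of the operators $[T_Q,b]_1$.

\emph{Step 2: nonresonant measures.} Let $\sigma$ be nonresonant. We claim that
\begin{equation}\label{piece}
T_Q:L^{p_1}(5Q)\times L^{q_1}(5Q)\to L^{r_1}(Q)
\end{equation}
is compact. If $\|f\|_{L^{p_1}}\le1$, then $\|f1_{\{|f|>N\}}\|_{L^{p_0}}\le N^{1-p_1/p_0}$, and similarly for $g$. By \eqref{local}, the image of the unit balls is uniformly approximated, as $N\to\infty$, by the sets $\{T_Q(f,g):|f|,|g|\le N\}$. Each of these is bounded in $L^\infty(Q)$ and, by Theorem~\ref{rays}, precompact in $L^1(Q)$. It is therefore precompact in $L^{r_1}(Q)$, which proves the claim.

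Multiplication by $b$ is bounded from $L^p$ to $L^{p_1}(5Q)$ and from $L^{r_1}(Q)$ to $L^r(Q)$. Thus each $[T_Q,b]_1$ is compact, and so is $[T,b]_1$ by Step 1.

\emph{Step 3: sufficiency of \eqref{criterion}.} Among the countable unions of resonant hyperplanes choose one, $Z$, of largest $\sigma$-measure. The restriction of $\sigma$ to $S\setminus Z$ is nonresonant and satisfies \eqref{adm}. By \eqref{criterion}, replacing $\sigma$ by this restriction does not change the commutator, and Step 2 applies.

\emph{Step 4: necessity of \eqref{criterion}.} This step uses only $b\in L^1_{\rm loc}$. Let $H$ be given by $(\xi,\eta)$ with $\zeta=\xi+\eta\ne0$. Take $f,g\in L_c^\infty$ and put $f_N=e(N\xi\cdot x)f$, $g_N=e(N\eta\cdot x)g$. If $\Gamma(x,t,\theta)$ is the integrand of $[T,b]_1(f,g)(x)$, then $[T,b]_1(f_N,g_N)=e(N\zeta\cdot x)F_N$, where
$$F_N(x)=\int_S\int_0^\infty e\big(-Nt(\xi\cdot\theta_1+\eta\cdot\theta_2)\big)\Gamma(x,t,\theta)\,dt\,d\sigma(\theta).$$
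By the Riemann-Lebesgue lemma in $t$ and dominated convergence in $\theta$, $F_N$ tends a.e.\ to $F=\int_{H\cap S}\int_0^\infty\Gamma\,dt\,d\sigma$. If the commutator is compact, a subsequence of $e(N\zeta\cdot x)F_N$ converges a.e. Along it, $e(N\zeta\cdot x)$ converges a.e.\ on $\{F\neq0\}$. These functions are unimodular and tend weakly to zero, so $F=0$ a.e.

Let $\Psi$ be $1_H(\theta)t^{\al-1}$ times the left side of \eqref{criterion}. We have shown that
\begin{equation}\label{test}
\int_X\Psi\,h(x)f(x-t\theta_1)g(x-t\theta_2)\,dx\,dt\,d\sigma=0\quad\text{for all }f,g,h\in L_c^\infty.
\end{equation}
The map $(x,t,\theta)\mapsto(x,x-t\theta_1,x-t\theta_2)$ is a homeomorphism of $X$ onto an open subset of $\R^{3n}$. It carries $\Psi\,dx\,dt\,d\sigma$ to a locally finite measure on $\R^{3n}$, which by \eqref{test} vanishes on all bounded rectangles. Hence $\Psi=0$ a.e.
\end{proof}

\begin{remark*}
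Admissibility cannot be weakened to boundedness at the single triple $(p,q,r)$. Let $n<\al<2n$, $k=1$ and $d\sigma=|\theta_1+\theta_2|^{\al-2n}d\theta$, which is nonresonant. Then $T(f,g)(x)=(|\cdot|^{\al-2n}*f*g)(2x)$. By the inequalities of Young and of Hardy, Littlewood and Sobolev, $T$ is bounded whenever $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q-\frac\al n>0$. Given $0\ne b\in C_c^\infty$, choose $y_0,z_0$ whose midpoint $x_0$ has $b(x_0)\ne b(y_0)$. Let $f_\delta=\delta^{-n/p}1_{y_0+\delta Q_0}$ and $g_\delta=\delta^{-n/q}1_{z_0+\delta Q_0}$. As $\delta\to0$,
$$\delta^{n/r}[T,b]_1(f_\delta,g_\delta)(x_0+\delta\,\cdot)\to\big(b(y_0)-b(x_0)\big)T(1_{Q_0},1_{Q_0})\neq0\quad\text{in }L^r.$$
The images concentrate at $x_0$, so $[T,b]_1$ is not compact.
\end{remark*}

\begin{remark*}
Theorem~\ref{main} also holds from $L^p(w_1^p)\times L^q(w_2^q)$ to $L^r(w^r)$, where $w=w_1w_2$, provided that
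$$\sup_Q\av w_{a,Q}\av{w_1^{-1}}_{a_1,Q}\av{w_2^{-1}}_{a_2,Q}<\infty$$
for some positive exponents with $\frac1a<\frac1r-\frac1{r_0}$, $\frac1{a_1}<\frac1{p_0}-\frac1p$ and $\frac1{a_2}<\frac1{q_0}-\frac1q$. In Step 1, take $(p_1,q_1,r_1)$ close to $(p,q,r)$; H\"older's inequality then gives \eqref{localC} with $wC_Q,w_1f,w_2g$ in place of $C_Q,f,g$. In Step 2, take it close to $(p_0,q_0,r_0)$ instead. In Step 4, use $f,g$ supported where $w_1,w_2$ are bounded. For surface measure this covers Moen's whole class $A_{(p,q),r}$, by the reverse H\"older inequality, since for that class $w^r,w_1^{-p'},w_2^{-q'}\in A_\infty$ \cite{M}.
\end{remark*}

\section{Compactness for averages along rays}

We now prove the result used in Step 2.

\begin{theorem}\label{rays}
Let $\sigma$ be nonresonant and $a\in L^1(\R^n\times\R\times S,\,dx\,dt\,d\sigma)$. Then the functions
$$x\mapsto\int_S\int_\R a(x,t,\theta)f(x-t\theta_1)g(x-t\theta_2)\,dt\,d\sigma(\theta),\qquad|f|,|g|\le1,$$
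form a precompact subset of $L^1(\R^n)$.
\end{theorem}

Nonresonance gives Fourier decay, with no rate. For a general measure, even power decay does not imply compactness. For example, smooth measures on compact arcs of the plane curve $\exp(-y)+\exp(-z)=1$ have power decay, yet $f_N(x)=e(N\exp x)$ satisfies $f_N(x-y)f_N(x-z)=f_N(x)$ on that curve. Obstructions of this kind are studied by Christ \cite{Ch}.

We exclude them by using the variable $t$, which lets us control the averages by a Gowers norm of high degree. This rests on concatenation, an idea of Tao and Ziegler \cite{TZ}; inequality \eqref{double} below is adapted from Kravitz, Kuca and Leng \cite{KKL}. We then return to Fourier coefficients by the degree lowering argument of Peluse \cite{P} and Peluse and Prendiville \cite{PP}. See \cite{KMPWW} for the use of such methods in smoothing inequalities along polynomial curves. All the steps we need are proved here.

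\subsection*{Reductions}
The functions $a$ for which the theorem holds form a closed subspace of $L^1$. So we may take $a=1_Q(x)\psi(t)1_E(\theta)$, where $Q$ is a cube, $\sigma(E)>0$, and $\psi$ is a tent function. By this we mean the density of
$$t=t_0+s_1+s_2,\qquad s_1,s_2\text{ independent and uniform in }[0,\tau].$$
Replace $\sigma$ by its normalized restriction to $E$, and let $\theta$ have law $\sigma$ and be independent of $s_1,s_2$. After a dilation, $x$ and $x-t\theta_i$ stay in $(-\frac12,\frac12)^n$, so we may assume that $f$ and $g$ are $\Z^n$-periodic. It now suffices to show that the translation invariant set
$$\D=\big\{F(x)=\E\,f(x-t\theta_1)g(x-t\theta_2):\ |f|,|g|\le1\text{ on }\T^n\big\}$$
is precompact in $L^2(\T^n)$.

\begin{lemma}\label{decay}
If $\phi\in C_0(\R)$, then $\int\phi(\xi\cdot\theta_1+\eta\cdot\theta_2)\,d\sigma\to0$ as $|\xi+\eta|\to\infty$.
\end{lemma}

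\begin{proof}
Let $L_j\theta=\xi_j\cdot\theta_1+\eta_j\cdot\theta_2$ with $|\xi_j+\eta_j|\to\infty$. Choose a subspace $V\subset\R^{2n}$ of maximal dimension on which some subsequence of the $L_j$ is bounded, and pass to that subsequence. By maximality, $|L_j\theta|\to\infty$ for every $\theta\notin V$. The space $V$ does not contain the diagonal, so it lies in a resonant hyperplane and is $\sigma$-null. By dominated convergence the integrals tend to zero along the subsequence, which is enough.
\end{proof}

Put $\beta(\zeta)=\sup_{\xi+\eta=\zeta}|\int\widehat\psi(\xi\cdot\theta_1+\eta\cdot\theta_2)\,d\sigma|$. Then $\beta\le1$, and $\beta(\zeta)\to0$ as $|\zeta|\to\infty$. For $F\in\D$ and $\zeta\in\Z^n$,
\begin{equation}\label{beta}
|\widehat F(\zeta)|\le\beta(\zeta)\sum_{\xi+\eta=\zeta}|\widehat f(\xi)||\widehat g(\eta)|\le\beta(\zeta).
\end{equation}

\subsection*{Box norms}
For $h$ on $\T^n$ let $\Delta_vh(x)=h(x+v)\overline{h(x)}$, and for $u=(u_1,\dots,u_d)$ let $\Delta_u=\Delta_{u_1}\cdots\Delta_{u_d}$. Given probability measures $\nu_j$ on $\T^n$, set
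$$[h;\nu_1,\dots,\nu_d]=\int\!\!\int_{\T^n}\Delta_uh(x)\,dx\,d\nu_1(u_1)\cdots d\nu_d(u_d).$$
This expression is symmetric in the $\nu_j$. If $\m$ is Haar measure, the Gowers norms are given by $\|h\|_{U^d}^{2^d}=[h;\m,\dots,\m]$, with $d$ copies of $\m$. In particular, $\|h\|_{U^2}^4=\sum|\widehat h|^4$.

Let $u=(u_1,\dots,u_d)$ be any independent random variables, and let $u^0,u^1$ be independent copies of $u$. For $\ep\in\{0,1\}^d$ write $u^\ep=(u_1^{\ep_1},\dots,u_d^{\ep_d})$, and let $\mathcal C$ denote conjugation. If $\Psi$ is bounded, $|B_j|\le1$, and $B_j$ does not depend on $u_j$, then $d$ applications of the Cauchy-Schwarz inequality give the standard bound
\begin{equation}\label{GCS}
\Big|\E\,\Psi(u)\prod_jB_j(u)\Big|^{2^d}\le\E\prod_{\ep}\mathcal C^{|\ep|}\Psi(u^\ep).
\end{equation}
Applying this for each $x$, and then Jensen's inequality, we obtain
\begin{equation}\label{box}
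\Big|\E\int h\Big(x+\sum_jv_j(u_j)\Big)\prod_jB_j(x,u)\,dx\Big|^{2^d}\le[h;\nu_1,\dots,\nu_d].
\end{equation}
Here the $v_j$ are maps into $\T^n$, and $\nu_j$ is the law of $v_j(u_j^0)-v_j(u_j^1)$.

\begin{lemma}\label{control}
There is $d=d(n)\ge2$ with the following property. If $|h_j|\le1$, $\|h_j\|_{U^d}\to0$ and $F_j\in\D$, then $\int h_jF_j\to0$.
\end{lemma}

\begin{proof}
For $v\in\R^n$ let $\kappa_v$ be the law of $(s_1-s_2)v$ in $\T^n$. It is symmetric, and $\widehat{\kappa_v}(\xi)=\phi(\xi\cdot v)$ with $\phi(y)=(\frac{\sin\pi\tau y}{\pi\tau y})^2$. Let $|h|\le1$ and $F\in\D$. In $\int hF$, fix $\theta$ and replace $x$ by $x+s_1\theta_1+s_2\theta_2$. The factor $f$ then no longer depends on $s_1$, and $g$ no longer depends on $s_2$. By \eqref{box} and Jensen's inequality,
\begin{equation}\label{start}
\Big|\int hF\Big|^4\le\E\,[h;\kappa_{\theta_1},\kappa_{\theta_2}].
\end{equation}
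The two directions are not independent, and we have to decouple them.

Let $(\nu_1,\dots,\nu_l,\lambda)$ be a random tuple of symmetric probability measures, and let primes denote an independent copy. We claim that
\begin{equation}\label{double}
\big|\E\,[h;\nu_1,\dots,\nu_l,\lambda]\big|^{2^{2l+1}}\le\E\,[h;\nu_1^{*2},\dots,\nu_l^{*2},(\nu_1')^{*2},\dots,(\nu_l')^{*2},\lambda*\lambda'].
\end{equation}
Given the measures, draw $u_j$ from $\nu_j$ and $w$ from $\lambda$ independently. Up to conjugation, $\Delta_u\Delta_wh(x)=\overline{h(x)}h(x+w)P(x,u,w)$, where $P$ is a product of values of $h$ or $\overline h$ at the points $x+\ep\cdot u$ and $x+\ep\cdot u+w$ with $\ep\ne0$. The Cauchy-Schwarz inequality in $x$ bounds $|\E[h;\nu_1,\dots,\nu_l,\lambda]|^2$ by
$$\E\int h(x+w)\overline{h(x+w')}\,P(x,u,w)\overline{P(x,u',w')}\,dx.$$
Condition on the measures and on $w,w'$, and replace $x$ by $x-w'-\sum u_j-\sum u_j'$. Each factor of the two products $P$ is now independent of at least one of the $2l$ variables $u_j,u_j'$. We may thus apply \eqref{box} to $\Delta_{w-w'}h$. Since $w-w'$ has law $\lambda*\lambda'$, Jensen's inequality gives \eqref{double}.

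Choose $N=2^J\ge n$ and apply \eqref{double} $J$ times to \eqref{start}. With $\theta^1,\dots,\theta^N$ independent of law $\sigma$, and some $K=K(n)$, we get
\begin{equation}\label{iterated}
\Big|\int hF\Big|^K\le\E\,[h;\kappa_{\theta_1^1}^{*N},\dots,\kappa_{\theta_1^N}^{*N},\lambda],\qquad\lambda=\kappa_{\theta_2^1}*\dots*\kappa_{\theta_2^N}.
\end{equation}
For a probability measure $\nu$ with $\widehat\nu\ge0$, put $\rho_R(\nu)=R^{-1}+\sup_{|\xi|>R}\widehat\nu(\xi)$. If $|h|\le1$, then
\begin{equation}\label{replace}
[h;\nu]=\sum_\xi|\widehat h(\xi)|^2\,\widehat\nu(\xi)\le\rho_R(\nu)+C_R[h;\m,\m],
\end{equation}
with $C_R$ independent of $\nu$. Indeed, we use Parseval's identity for $|\xi|>R$, and $y^2\le\delta+y^4/\delta$, with $\delta$ small, for the finitely many other $\xi$.

By nonresonance, the law of $\theta_2$ vanishes on every proper subspace of $\R^n$. Hence $\theta_2^1,\dots,\theta_2^N$ almost surely span $\R^n$, and then $\widehat\lambda(\xi)=\prod_l\phi(\xi\cdot\theta_2^l)$ vanishes at infinity. So $\E\rho_R(\lambda)\to0$ as $R\to\infty$. The measure $\kappa=\E\,\kappa_{\theta_1}^{*N}$ has $\widehat\kappa(\xi)=\int\phi(\xi\cdot\theta_1)^Nd\sigma$, so $\rho_R(\kappa)\to0$ by Lemma~\ref{decay}.

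Let $Y_l(h)\ge0$ be the bracket of $h$ with $l$ copies of $\kappa$ and $2(N-l)+2$ copies of $\m$. We apply \eqref{replace} to the functions $\Delta_uh$ and average in $u$. Doing this in \eqref{iterated} with $\nu=\lambda$, and using the independence of $\theta^1,\dots,\theta^N$, gives the first inequality below. Taking $\nu=\kappa$ gives the second:
$$\Big|\int hF\Big|^K\le\E\rho_R(\lambda)+C_RY_N(h),\qquad Y_l(h)\le\rho_R(\kappa)+C_RY_{l-1}(h).$$
Take $d=2N+2$, so that $Y_0(h_j)\to0$. Letting $j\to\infty$ and then $R\to\infty$, we find in turn that $Y_1(h_j),\dots,Y_N(h_j)$ and $\int h_jF_j$ tend to zero.
\end{proof}

\begin{lemma}\label{lowering}
Let $h_j=\frac12(F_j-F_j')$ with $F_j,F_j'\in\D$. If $\|h_j\|_{U^2}\to0$, then $\|h_j\|_{U^d}\to0$ for every $d\ge2$.
\end{lemma}

\begin{proof}
Let $h$ be of this form, let $d\ge1$, and suppose $\|h\|_{U^{d+2}}^{2^{d+2}}\ge2\delta^2>0$. It is enough to bound $\|h\|_{U^{d+1}}$ from below in terms of $\delta$, $d$ and $\beta$.

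Write $h=\E_\omega h_\omega$, where $\omega=(\iota,t,\theta)$, $\iota$ is an independent fair coin, and $h_\omega(x)=f_\iota(x-t\theta_1)g_\iota(x-t\theta_2)$ with $|f_\iota|,|g_\iota|\le1$. For each fixed $v\in(\T^n)^d$, the function $\E_\omega\Delta_vh_\omega$ is the mean of two elements of $\D$, so it satisfies \eqref{beta}.

Let $u$ be uniform in $(\T^n)^d$. We have
$$2\delta^2\le\E_u\sum_\xi|\widehat{\Delta_uh}(\xi)|^4\le\E_u\max_\xi|\widehat{\Delta_uh}(\xi)|^2.$$
So the set $W$ on which $\max_\xi|\widehat{\Delta_uh}(\xi)|\ge\delta$ has measure at least $\delta^2$. For $u\in W$ let $\varphi(u)$ be the first $\xi$, in a fixed enumeration of $\Z^n$, with $|\widehat{\Delta_uh}(\xi)|\ge\delta$. Set $\varphi=0$ off $W$. For a suitable $c$ with $|c|=1_W$,
$$\delta^3\le\E_u\,c(u)\int\Delta_uh(x)\,e(-\varphi(u)\cdot x)\,dx.$$
Every factor of $\Delta_uh(x)$ other than $h(x+\sum u_j)$ is independent of some $u_j$. Expand this one factor as an average over $\omega$. For fixed $x$ and $\omega$, apply \eqref{GCS} to $\Psi(u)=c(u)h_\omega(x+\sum u_j)e(-\varphi(u)\cdot x)$. With $\partial\varphi=\sum_\ep(-1)^{|\ep|}\varphi(u^\ep)$, Jensen's inequality yields
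\begin{align*}
\delta_1:=\delta^{3\cdot2^d}&\le\E_{u^0,u^1}1_W(u^0)\Big|\int\E_\omega\Delta_{u^0-u^1}h_\omega(x)\,e(-\partial\varphi\cdot x)\,dx\Big|\\
&\le\E_{u^0,u^1}1_W(u^0)\,\beta(\partial\varphi).
\end{align*}
Only finitely many $\zeta\in\Z^n$, say $L$ of them, have $\beta(\zeta)>\delta_1/2$. We can therefore fix $\zeta$ and $u^1$ so that $W'=\{u^0\in W:\partial\varphi=\zeta\}$ has measure at least $\delta_1/(2L)$.

For $\ep\neq0$, the term $\varphi(u^\ep)$ is independent of some coordinate of $u^0$. Solving $\partial\varphi=\zeta$ for $\varphi(u^0)$ thus shows that $\varphi=\varphi_1+\dots+\varphi_d$ on $W'$, where $\varphi_j:(\T^n)^d\to\Z^n$ does not depend on the $j$th coordinate. Consequently,
\begin{align*}
\frac{\delta^2\delta_1}{2L}&\le\E_u\Big|\widehat{\Delta_uh}\Big(\sum_j\varphi_j(u)\Big)\Big|^2\\
&=\int\E_u\int\Delta_u\Delta_wh(x)\prod_je(-\varphi_j(u)\cdot w)\,dx\,dw.
\end{align*}
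By \eqref{box} for $\Delta_wh$ and Jensen's inequality, the $2^d$th power of the last expression is at most $\int\|\Delta_wh\|_{U^d}^{2^d}\,dw=\|h\|_{U^{d+1}}^{2^{d+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rays}]
Let $F_j\in\D$ and $v_j\to0$, and put $h_j=\frac12(F_j-F_j(\cdot+v_j))$. By \eqref{beta},
$$\|h_j\|_{U^2}^2\le\sup_\zeta|\widehat{h_j}(\zeta)|\le\sup_\zeta|1-e(\zeta\cdot v_j)|\,\beta(\zeta)\to0.$$
By Lemma~\ref{lowering}, all the Gowers norms of $h_j$, and so of $\overline{h_j}$, tend to zero. Lemma~\ref{control} then gives
$$2\|h_j\|_{L^2}^2=\int\overline{h_j}\,F_j-\int\overline{h_j}\,F_j(\cdot+v_j)\to0.$$
Thus translations are uniformly continuous on the bounded set $\D\subset L^2(\T^n)$. By the Fr\'echet-Kolmogorov-Riesz theorem, $\D$ is precompact.
\end{proof}

\section{Necessity of $CMO$ for homogeneous kernels}

In this section $k=k(\theta)$ and $|k|=1$, so the angular part of the kernel is an arbitrary complex measure. We need the following results of John and Str\"omberg \cite{St} and of Uchiyama \cite{U}.

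\begin{theoremc*}
{\rm(a)} Suppose there is $N$ such that each cube $Q$ has a constant $c$ with $|\{x\in Q:|b-c|>N\}|\le|Q|/4$. Then $b\in BMO$.

{\rm(b)} A function $b\in BMO$ is in $CMO$ if and only if $\av{b-b_{Q_j}}_{1,Q_j}\to0$ whenever $|Q_j|\to0$, or $|Q_j|\to\infty$, or the $Q_j$ are translates of one cube that tend to infinity.
\end{theoremc*}

The next theorem extends the unweighted characterization in \cite{CT}.

\begin{theorem}\label{symbols}
Let the exponents be as in Theorem~\ref{main}, let $b\in L^1_{\rm loc}$, and suppose that $[T,b]_i$ is not identically zero on $L_c^\infty\times L_c^\infty$. Then it extends to a compact operator $L^p\times L^q\to L^r$ if and only if $b\in CMO$ and the restriction of $\sigma$ to $\{\theta_i\ne0\}$ is nonresonant.
\end{theorem}

\begin{proof}
Take $i=1$. The set $\{\theta_1=0\}$ does not contribute to the commutator, so we discard it and normalize $\sigma(S)=1$. Sufficiency then follows from Theorem~\ref{main}.

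Assume compactness. Step 4 gives \eqref{criterion}. Since the commutator is not zero, $\sigma$ is not carried by any hyperplane $\{\xi\cdot\theta_1=0\}$. Hence $n$ independent samples $\theta_1^1,\dots,\theta_1^n$ span $\R^n$ with positive probability.

Call a sequence $b_j\in L^1_{\rm loc}$ \emph{negligible} if $[T,b_j]_1(f_j,g)\to0$ locally in measure whenever $g\in L_c^\infty$ and the $f_j$ are uniformly bounded and supported in a fixed ball. We claim that there are then constants $c_j$ such that $b_j-c_j\to0$ in measure on $Q_0$.

Take any $c_j\in\mathbb C$ and any $R_j$ with $\inf R_j>0$. The sequence $a_j=(b_j-c_j)/R_j$ is again negligible. Let $U_j=\{|a_j|\le1\}$ and $V_j=\{|a_j|>2\}$. The identity $(w-z)\sum_{l=0}^{L-1}z^lw^{-l-1}=1-(z/w)^L$ shows that, for $f,g\in L^\infty_c$,
$$1_{U_j}T(1_{V_j}f,g)=\sum_{l=0}^{L-1}1_{U_j}a_j^l\,[T,a_j]_1(1_{V_j}a_j^{-l-1}f,g)+O(2^{-L})$$
on compact sets, uniformly in $j$. So the left side tends to zero locally in measure. Being locally uniformly bounded, it also tends to zero in $L^1_{\rm loc}$. Exchanging the roles of $z$ and $w$ gives the same for $1_{V_j}T(1_{U_j}f,g)$.

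By the argument following \eqref{test}, the functions $k(\theta)t^{\al-1}h(x)f(x-t\theta_1)g(x-t\theta_2)$ with $f,g,h\in L_c^\infty$ span a dense subspace of $L^1(X)$. Therefore
\begin{equation}\label{weak}
1_{U_j}(x)1_{V_j}(x-t\theta_1)+1_{V_j}(x)1_{U_j}(x-t\theta_1)\to0\quad\text{weak* in }L^\infty(X).
\end{equation}
Let $x_0$ be uniform in $Q_0$ and $x_l=x_{l-1}-t_l\theta_1^l$, where the $t_l$ are standard Gaussians and all choices are independent. The laws of $(x_{l-1},|t_l|,\theta^l)$ and $(x_l,|t_l|,\theta^l)$ are absolutely continuous on $X$. Apply \eqref{weak}, with $2^{l-1}R_j$ in place of $R_j$, to the first when $t_l>0$ and to the second when $t_l<0$. This gives
$$\mathbb P\big(|a_j(x_{l-1})|\le2^{l-1},\ |a_j(x_l)|>2^l\big)\to0,\qquad1\le l\le n.$$
Hence $\mathbb P(|a_j(x_0)|\le1,\ |a_j(x_n)|>2^n)\to0$. Given spanning vectors $\theta_1^l$, the increment $x_n-x_0$ has an everywhere positive density. So Lebesgue measure on $Q_0\times Q_0$ is absolutely continuous with respect to the law of $(x_0,x_n)$. If $\mu_j$ is the distribution of $b_j$ on $Q_0$, we conclude that
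\begin{equation}\label{discs}
\mu_j\{|z-c_j|\le R_j\}\cdot\mu_j\{|z-c_j|>2^nR_j\}\to0.
\end{equation}

Let $\varrho_j$ be the infimum of the radii of discs of $\mu_j$-measure at least $\frac12$. Suppose that $\varrho_j$ is bounded away from zero along a subsequence. Covering such a disc of radius $2\varrho_j$ by discs of radius $R_j=2^{-n-1}\varrho_j$, we find one with measure at least $c(n)>0$. By \eqref{discs}, the concentric disc of radius $\varrho_j/2$ has measure tending to $1$, which is absurd. So $\varrho_j\to0$. Now let $c_j$ be the center of a disc of radius $\varrho_j+1/j$ and measure at least $\frac12$. Then \eqref{discs}, with $R_j$ an arbitrary positive constant, proves the claim.

For cubes $Q_j=y_j+\ell_jQ_0$ put $b_j=b(y_j+\ell_j\,\cdot)$. By homogeneity, $[T,b_j]_1$ has the same norm as $[T,b]_1$, so $b_j/j$ is negligible for every choice of cubes. If the hypothesis of Theorem C(a) failed, we could choose $Q_j$ violating it with $N=j$, contrary to the claim. Thus $b\in BMO$.

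Next let $Q_j$ be as in Theorem C(b). For $f_j,g$ as in the definition of negligibility,
$$[T,b_j]_1(f_j,g)=\ell_j^{n/r}G_j(y_j+\ell_j\,\cdot),$$
where the $G_j$ lie in a compact subset of $L^r$. The maps $G\mapsto\ell_j^{n/r}G(y_j+\ell_j\,\cdot)$ are isometries of $L^r$, and they send each $G\in C_c$ to a sequence that tends to zero locally in measure. By density this holds uniformly on compact subsets of $L^r$, so $b_j$ is negligible. By the claim, $b_j(x)-b_j(x')\to0$ in measure on $Q_0\times Q_0$. As $b\in BMO$, this sequence is bounded in $L^2$, so it tends to zero in $L^1$. Hence $b\in CMO$.

Finally, suppose $\sigma(H)>0$ for a resonant $H$. Then \eqref{criterion} provides $v\ne0$ with $b(\cdot-tv)=b$ for a.e.\ $t>0$. Every cube can be moved to infinity without changing the mean oscillation of $b$ on it, so $b$ is constant by Theorem C(b). This contradicts $[T,b]_1\ne0$.
\end{proof}

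\section{Joint and separate compactness for commutators of the class $\{BI_\al^\Phi\}$}\label{secBI}

Let $\Phi:\R^n\to\R^n$ be positively homogeneous of degree one, with both $\Phi$ and $\Phi-{\rm Id}$ bi-Lipschitz. Define
$$BI_\al^\Phi(f,g)(x)=\int_{\R^n}\frac{f(x-y)g(x-\Phi(y))}{|y|^{n-\al}}\,dy.$$
The choice $\Phi(y)=-y$ gives $BI_\al$. These operators have the form \eqref{operator} with $k=1$. Here $\sigma$ is the image of the measure $|(y,\Phi(y))|^{-\al}dy$ on $S^{n-1}$ under $y\mapsto(y,\Phi(y))/|(y,\Phi(y))|$. It is nonresonant exactly when
\begin{equation}\label{Phi}
|\{y\in\R^n:\xi\cdot y+\eta\cdot\Phi(y)=0\}|=0\quad\text{whenever }\xi+\eta\ne0.
\end{equation}

\begin{theorem}\label{BI}
Let $0<\al<n$, $1<p,q<\infty$, $0<r<\infty$, $\frac1r=\frac1p+\frac1q-\frac\al n$ and $b\in BMO$. Then the following hold for $[BI_\al^\Phi,b]_i:L^p\times L^q\to L^r$, $i=1,2$.
\begin{enumerate}[{\rm(a)}]
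\item If \eqref{Phi} holds, it is compact if and only if $b\in CMO$.
\item If \eqref{Phi} fails, it is compact if and only if $b$ is constant. This is the case for $BI_\al$.
\item It is always separately compact.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $|A_\sigma(f,g)(x)|\lesssim\int|f(x-y)g(x-\Phi(y))|\,dy$. By the assumptions on $\Phi$, changes of variables give \eqref{adm} when $(\frac1{p_0},\frac1{q_0},\frac1{r_0})$ is $(1,0,0)$, $(0,1,0)$ or $(1,1,1)$. Interpolation gives it at all points of $[0,1]^3$ on the plane $\frac1{p_0}+\frac1{q_0}-\frac1{r_0}=1$. Since $\al<n$, the open segment from $(\frac1p,\frac1q,\frac1r)$ to $(1,1,0)$ meets this plane. So $(p,q,r)$ is admissible.

The periods of $b$ form a group, so $b$ is constant if they contain a set of positive measure. Also, $\Phi$ preserves sets of positive measure. In particular, the commutator vanishes only for constant $b$, and (a) follows from Theorem~\ref{symbols}. If \eqref{Phi} fails and the commutator is compact, Step 4 of the proof of Theorem~\ref{main} gives a set of periods of positive measure. This proves (b); for $\Phi(y)=-y$, condition \eqref{Phi} fails with $\xi=\eta\ne0$.

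For (c), fix $g\in L^q$. For each $\delta>0$, only finitely many dyadic cubes satisfy $|Q|^{1/q}\av g_{q_1,5Q}>\delta$. This is clear for $g\in L_c^\infty$, because $q_1<q$, and it follows in general by density. For $\|f\|_{L^p}\le1$ we have $\gamma_Q\lesssim\|b\|_{BMO}|Q|^{1/q}\av g_{q_1,5Q}$, so \eqref{tail} reduces matters to a single cube. The same reduction works when $f$ is fixed.

As in Step 2, it remains to show that \eqref{piece} is separately compact. By \eqref{local}, density and truncation, we may assume that the frozen function is a character on $5Q$ and that the other is bounded by $1$. On $Q$, the output is then a fixed character times the convolution of the other function with a fixed $L^1$ function. Such a family is precompact by the Arzel\`a-Ascoli theorem.
\end{proof}

Part (b) answers \cite[Question 3.3]{BDMT} in the negative. The cause is the flatness of the support of the kernel of $BI_\al$, rather than its small dimension. Indeed, let $n\ge2$ and, for small $\delta\neq0$, take
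$$\Phi(y)=-y+\delta\,|y|^{-1}(y_1^2,\dots,y_n^2).$$
The function $\xi\cdot y+\eta\cdot\Phi(y)$ is real analytic on the connected set $\R^n\setminus\{0\}$. If it vanishes on a set of positive measure, it vanishes identically; its even part then gives $\eta=0$, and its odd part gives $\xi=\eta$. So \eqref{Phi} holds, and these operators have jointly compact commutators with every $b\in CMO$, although their kernels are still carried by sets of dimension $n$ in $\R^{2n}$.

The notion of resonance makes sense for any number of functions. Our proof, however, uses bilinearity in \eqref{beta}, and we leave the following problem open.

\begin{question}
Let $m\ge3$, and let $\sigma$ be a finite measure on the unit sphere of $(\R^n)^m$ that vanishes on every hyperplane through the origin not containing the diagonal. Does the $m$-linear version of Theorem~\ref{rays} hold?
\end{question}

\begin{thebibliography}{99}

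\bibitem{BDMT} \'A. B\'enyi, W. Dami\'an, K. Moen and R. H. Torres, \emph{Compactness properties of commutators of bilinear fractional integrals}, Math. Z. 280 (2015), 569--582; arXiv:1310.3865.

\bibitem{BT} \'A. B\'enyi and R. H. Torres, \emph{Compact bilinear operators and commutators}, Proc. Amer. Math. Soc. 141 (2013), 3609--3621.

\bibitem{COY} M. Cao, A. Olivo and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, arXiv:2011.13191.

\bibitem{CT} L. Chaffee and R. H. Torres, \emph{Characterization of compactness of the commutators of bilinear fractional integral operators}, Potential Anal. 43 (2015), 481--494.

\bibitem{Ch} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

\bibitem{G} L. Grafakos, \emph{On multilinear fractional integrals}, Studia Math. 102 (1992), 49--56.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

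\bibitem{HM} C. Hoang and K. Moen, \emph{Weighted estimates for bilinear fractional integral operators and their commutators}, arXiv:1601.07590.

\bibitem{HL} T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces: bilinear operators}, arXiv:2012.10407.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. 6 (1999), 1--15.

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.

\bibitem{KKL} N. Kravitz, B. Kuca and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem{M} K. Moen, \emph{Weighted inequalities for multilinear fractional integral operators}, Collect. Math. 60 (2009), 213--238.

\bibitem{P} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

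\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

\bibitem{St} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979), 511--544.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host-Kra characteristic factors}, Discrete Anal. 2016, Paper No. 13.

\bibitem{U} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. 30 (1978), 163--171.

\end{thebibliography}

\end{document}
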